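\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dfn}{\stackrel{\Delta}{=}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\hx}{\hat{x}}
\newcommand{\hbx}{\hat{\boldsymbol{x}}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calC}{{\cal C}}
\newcommand{\calD}{{\cal D}}
\newcommand{\calG}{{\cal G}}
\newcommand{\calS}{{\cal S}}
\newcommand{\calX}{{\cal X}}
\newcommand{\hP}{\hat{P}_{\bx}}
\newcommand{\Ps}{P_{\mathrm{s}}^d[\bx]}
\newcommand{\sgn}{\operatorname{sgn}}
\allowdisplaybreaks

\begin{document}
\title{An Elementary Proof of the Existence of $D$-Semifaithful Codes
that are Universal in the Source and in the Distortion Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Merhav's theorem that a single codebook can describe
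every finite-alphabet source vector, under every bounded additive distortion
measure, at a rate within $O(\log n/n)$ of the empirical rate-distortion
function. The saddle-point and Laplace approximations of the original proof are
replaced by one elementary fact: a sum of $n$ independent, zero-mean random
variables, each bounded by $1$, lies in $[-2,2]$ with probability at least
$1/(4\sqrt{n})$. No regularity conditions are needed, and all bounds are uniform
in the source vector and the distortion measure. For a reproduction alphabet of
size $J$, the redundancy is at most $(J/2+2)(\ln n)/n+O(1/n)$, which is slightly
better than in the original statement.\\

\noindent
{\bf Index Terms:} rate-distortion theory, universal lossy coding,
$d$-semifaithful codes, random coding, normalized maximum likelihood.
\end{abstract}

\section{Introduction}

This paper is about variable-rate lossy compression of finite-alphabet sequences
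by $d$-semifaithful codes, that is, codes whose distortion never exceeds a
prescribed level $D$, whatever the input. For a known memoryless source, the
best asymptotic rate of such codes is the rate-distortion function
\cite{Berger71}, \cite[Chap.\ 10]{CT06}. The same rate can be approached when
the source is unknown, see, e.g., \cite{KZ02}, \cite{OS90}, \cite{YS93}.

Mahmood and Wagner \cite{MW22a} asked for codes that are also ignorant of the
distortion measure, which is disclosed only to the encoder, at run time. They
gave three schemes with $O(\log n/n)$ redundancy. Two of them compete with the
best code of length $n$, and the third approaches the rate-distortion function
in expectation, under regularity conditions. Merhav \cite[Theorem 1]{Merhav22}
then obtained a guarantee for individual source vectors. For every vector and
every distortion matrix in a fine grid, the rate of his code exceeds the
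empirical rate-distortion function by at most
$(J/2+2+\epsilon)(\ln n)/n+o((\ln n)/n)$, where $J$ is the size of the
reproduction alphabet. This is the theorem that we reprove.

The difficulty is to bound from below the probability that one random codeword
meets the distortion constraint, with the right power of $n$ in front of the
exponential. In \cite{Merhav22}, this probability is written as a contour
integral and evaluated by summing over saddle-points, and the result is
integrated over the simplex by the multivariate Laplace method. The last step
presupposes an interior optimizer with a non-singular Hessian. Moreover, the
estimate is not claimed to be uniform, although the theorem uses it for all
source vectors and distortion measures at once. Estimates with the right
prefactor for a single memoryless codeword distribution go back at least to
Yang and Zhang \cite{YZ99}. They also underlie the recent exact results of Fan
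\cite{Fan26} and Tan \cite{Tan26}, which concern a fixed source and a fixed
distortion measure. The uniform treatment closest to ours is that of Mahmood and
Wagner \cite{MW22b}. They combine the normalized maximum-likelihood (NML)
distribution with exact large-deviations asymptotics, overshoot the distortion
level by $O(n^{-5/8})$, and repair the reproduction afterwards. The resulting
redundancy is $O(n^{-5/8}\log n)$.

We keep the encoder of \cite{Merhav22} and, as in \cite{MW22b}, draw the
codewords from the NML distribution. The simplification comes from aiming
slightly \emph{below} the target. We take an optimal test channel for the level
$D-4d_{\max}/n$, which costs only $O(1)$ nats, by convexity. This leaves a
window of constant width for the total distortion, and a short moment argument
shows that, after tilting, the window has probability at least $1/(4\sqrt{n})$,
whatever the variance or the lattice structure may be. Consequently, the proof
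uses no saddle-points, no central or local limit theorem, no Berry--Esseen
bound, no rounding of joint types, and no optimality conditions for the test
channel.

The paper is organized as follows. Section \ref{setting} fixes the notation and
describes the encoder. Section \ref{single} bounds the success probability of a
single codeword. Section \ref{main} derives the coding theorem. Section
\ref{beyond} shows that the same codebook also serves all distortion measures
off the grid, and all larger distortion levels.

\section{Notation and Problem Formulation}
\label{setting}

The source alphabet is $\calX=\{1,\ldots,K\}$ and the reproduction alphabet is
$\hat{\calX}=\{1,\ldots,J\}$, where $J,K\ge 2$. Vectors of length $n$ are set in
bold face, and $\hP$ is the empirical distribution of $\bx\in\calX^n$. For a
distribution $Q$ on $\hat{\calX}$, we write $Q(\hbx)=\prod_{i=1}^nQ(\hx_i)$.
Rates and lengths are in nats.

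A distortion level $D\ge 0$ and a bound $d_{\max}$ on the single-letter
distortions are fixed throughout. Dividing all distortions and $D$ by
$d_{\max}$, we take $d_{\max}=1$. Let $\calD$ be the set of all
$d:\calX\times\hat{\calX}\to[0,1]$ that satisfy the standing assumption of
\cite{Merhav22},
\begin{equation}
\label{zero}
\min_{\hx}d(x,\hx)=0\qquad\mbox{for every }x\in\calX.
\end{equation}
The grid $\calD_n$ consists of those $d\in\calD$ whose entries are multiples of
$1/n$, so that $|\calD_n|\le(n+1)^{JK}$. We put
\begin{equation}
d(\bx,\hbx)=\sum_{i=1}^nd(x_i,\hx_i),\qquad
\calS_d(\bx)\dfn\{\hbx\in\hat{\calX}^n:~d(\bx,\hbx)\le nD\}.
\end{equation}

The rate-distortion function of $X\sim P$ at level $t\ge 0$ is
\begin{equation}
R_d(t,P)\dfn\min\{I(X;\hat{X}):~\bE\{d(X,\hat{X})\}\le t\},
\end{equation}
where the minimum, taken over test channels from $X$ to $\hat{X}$, is attained
by (\ref{zero}) and compactness. This function takes values in $[0,\ln J]$, and
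it is convex in $t$ \cite[Lemma 10.4.1]{CT06}. If $D>0$ and $0\le\delta\le nD$,
then $D-\delta/n$ is a convex combination of $D$ and $0$, with weight
$\delta/(nD)$ on $0$. Hence,
\begin{equation}
\label{backoff}
nR_d(D-\delta/n,P)\le nR_d(D,P)+\frac{\delta\ln J}{D}.
\end{equation}

The code has the same form as in \cite{Merhav22}. Fix an integer
$A>\max\{J,K\}$. A codebook is an ordered list
$\calC_n=(\hbx_1,\ldots,\hbx_{A^n})$ of reproduction vectors, with repetitions
allowed. Given $\bx$ and $d$, the encoder finds the smallest index, $I_d(\bx)$,
of a codeword in $\calS_d(\bx)$. It describes this index by a Shannon code for
the distribution proportional to $1/i$ on $\{1,\ldots,A^n\}$, so the decoder
does not need to know $d$. Apart from rounding to a whole number of bits, which
adds less than one bit, the code length is
\begin{equation}
\label{length}
L_d(\bx)=\ln I_d(\bx)+\ln\sum_{i=1}^{A^n}\frac{1}{i}
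\le\ln I_d(\bx)+\ln n+\ln(1+\ln A).
\end{equation}
Our task is to find one list in which every set $\calS_d(\bx)$ is hit early.

\section{The Success Probability of a Single Random Codeword}
\label{single}

The random coding distribution will be Shtarkov's NML distribution
\cite{Shtarkov87},
\begin{equation}
\label{nml}
W(\hbx)\dfn\frac{\max_QQ(\hbx)}{\Gamma_n},\qquad
\Gamma_n\dfn\sum_{\hbx\in\hat{\calX}^n}\max_QQ(\hbx),
\end{equation}
and the quantity of interest is $\Ps\dfn W(\calS_d(\bx))$.

\begin{lemma}
\label{ball}
Suppose that $nD\ge 4$ or $D=0$. There is a constant $c_1$, depending only on
$J$ and $D$, such that for every $\bx\in\calX^n$ and every $d\in\calD$,
\begin{equation}
\Ps\ge\frac{\exp\{-nR_d(D,\hP)\}}{c_1n^{J/2}}.
\end{equation}
\end{lemma}

\noindent
{\em Discussion.} Two comments may help before the proof.

\noindent
1. The power $J/2$ has two sources. A factor of $n^{(J-1)/2}$ is the price of
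replacing a suitable memoryless distribution $Q$ by $W$. The remaining factor of
$\sqrt{n}$ is the price of landing in a window of constant width.

\noindent
2. It matters that $Q$ is chosen for a level below $D$. If $Q$ is the optimal
output distribution for $D$ itself, then the infimum of $Q(\calS_d(\bx))$ over
$\bx$ and $d$ can be zero \cite[Proposition 1]{MW22b}. Backing off by $4/n$
removes this obstacle.\\

The window is handled by the next lemma. Bounds of this kind are known, in more
refined forms, from the work of Hahn and Klass \cite{HK95}. The proof below
joins two familiar devices. One is the fourth-moment proof of Khintchine's
inequality. The other is the leave-one-out identity of Stein's method
\cite[Chap.\ 3]{CGS11}, applied to the sign function, much as in the study of
linear threshold functions \cite{GL94}.

\begin{lemma}
\label{window}
Let $S=\xi_1+\cdots+\xi_n$, where the $\xi_i$ are independent, have zero mean,
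and satisfy $|\xi_i|\le 1$. Then $\Pr\{|S|\le 2\}\ge 1/(4\sqrt{n})$.
\end{lemma}

\noindent
{\em Proof of Lemma \ref{window}.}
Let $p=\Pr\{|S|\le 2\}$ and $\sigma^2=\bE S^2=\sum_i\bE\xi_i^2$. If
$\sigma\le 1$, then $p\ge 3/4$ by Chebyshev's inequality, so assume that
$\sigma>1$. Then $\bE S^4\le\sum_i\bE\xi_i^4+3\sigma^4\le 4\sigma^4$, and
H\"older's inequality, $\sigma^6\le(\bE|S|)^2\,\bE S^4$, gives
$\bE|S|\ge\sigma/2$.

The sum $S_i=S-\xi_i$ is independent of $\xi_i$, so $\bE\{\xi_i\sgn S_i\}=0$.
Also, $S$ and $S_i$ have the same sign unless $|S_i|\le 1$, and this event
implies $|S|\le 2$. Therefore,
\begin{equation}
\frac{\sigma}{2}\le\bE|S|=\sum_{i=1}^n\bE\{\xi_i(\sgn S-\sgn S_i)\}
\le 2\sum_{i=1}^n\bE|\xi_i|\cdot\Pr\{|S_i|\le 1\}\le 2p\sigma\sqrt{n},
\end{equation}
where the last step uses $\sum_i\bE|\xi_i|\le\sigma\sqrt{n}$, by the
Cauchy--Schwarz inequality. Dividing by $\sigma$ proves the lemma. $\Box$\\

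\noindent
{\em Proof of Lemma \ref{ball}.}
Fix $\bx$ and $d$, and write $T(\hbx)=d(\bx,\hbx)$. Let $t=D-4/n$ if $D>0$, let
$t=0$ if $D=0$, and put $R=R_d(t,\hP)$. Take any test channel $V$ that attains
$R$, and let $Q$ be its output distribution under the input $\hP$. The
distribution $V(\hbx)=\prod_iV(\hx_i|x_i)$ is supported within the support of
$Q(\hbx)$, and
\begin{equation}
\label{test}
\bE_V\{T\}\le nt,\qquad \bE_V\left\{\ln\frac{V}{Q}\right\}=nR.
\end{equation}
By Jensen's inequality, for \emph{every} $s\ge 0$,
\begin{equation}
\label{jensen}
Z(s)\dfn\sum_{\hbx}Q(\hbx)e^{-sT(\hbx)}
\ge\bE_V\left\{\frac{Q}{V}\,e^{-sT}\right\}\ge e^{-nR-snt}.
\end{equation}

We first show that
\begin{equation}
\label{memoryless}
Q(\calS_d(\bx))\ge\frac{e^{-nR}}{4\sqrt{n}}.
\end{equation}
For $D=0$, this follows by letting $s\to\infty$ in (\ref{jensen}). For $D>0$, we
use the classical tilting of large deviations theory \cite{BR60}. Let $m(s)$ be
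the mean of $T$ under the product distribution
$Q_s(\hbx)=Q(\hbx)e^{-sT(\hbx)}/Z(s)$. The function $m$ is continuous. As
$s\to\infty$, it tends to the minimum of $T$ over the support of $Q(\hbx)$,
which is at most $nt$ by (\ref{test}). We may thus choose $s$ with $m(s)=nt+2$,
unless $m(0)<nt+2$, in which case we choose $s=0$. Either way, on the set
$\calG=\{\hbx:~|T(\hbx)-m(s)|\le 2\}$ we have
\begin{equation}
T(\hbx)\le nt+4=nD\qquad\mbox{and}\qquad sT(\hbx)\ge snt.
\end{equation}
The first inequality says that $\calG\subseteq\calS_d(\bx)$. The second,
together with (\ref{jensen}), gives
\begin{equation}
Q(\hbx)=Q_s(\hbx)Z(s)e^{sT(\hbx)}\ge Q_s(\hbx)e^{-nR},\qquad\hbx\in\calG.
\end{equation}
Under $Q_s$, the variable $T$ is a sum of $n$ independent terms with values in
$[0,1]$, so $Q_s(\calG)\ge 1/(4\sqrt{n})$ by Lemma \ref{window}. Summing over
$\calG$ proves (\ref{memoryless}).

Next, we pass from $Q$ to $W$. By (\ref{nml}), $W(\hbx)\ge Q(\hbx)/\Gamma_n$ for
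all $\hbx$, and it is well known \cite{Shtarkov87} that
$\Gamma_n=O(n^{(J-1)/2})$. For completeness, here is the calculation. Stirling's
bounds give $1\le k!/[\sqrt{k+1}\,(k/e)^k]\le e$ for all $k\ge 0$, with $0^0=1$.
The vectors with letter counts $n_1,\ldots,n_J$ therefore contribute to
$\Gamma_n$ the amount
\begin{equation}
\frac{n!}{n_1!\cdots n_J!}\prod_{j=1}^J\left(\frac{n_j}{n}\right)^{n_j}
\le\frac{e\sqrt{n+1}}{\prod_{j=1}^J\sqrt{n_j+1}}.
\end{equation}
The largest count satisfies $n_j+1\ge(n+1)/J$. Summing over its position $j$ and
over the other $J-1$ counts, we get
\begin{equation}
\label{shtarkov}
\Gamma_n\le eJ^{3/2}\left(\sum_{k=0}^n\frac{1}{\sqrt{k+1}}\right)^{J-1}
\le eJ^{3/2}(8n)^{(J-1)/2}.
\end{equation}

Finally, if $D>0$, then $e^{-nR}\ge J^{-4/D}\exp\{-nR_d(D,\hP)\}$ by
(\ref{backoff}). Combining this with (\ref{memoryless}) and (\ref{shtarkov})
proves the lemma with $c_1=4eJ^{3/2}8^{(J-1)/2}J^{4/D}$. If $D=0$, then
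$R=R_d(D,\hP)$, and the factor $J^{4/D}$ is omitted. $\Box$

\section{Main Result}
\label{main}

We can now state the coding theorem, for the encoder of Section \ref{setting}.

\begin{theorem}
\label{thm}
There is a constant $C$, depending only on $J$, $K$, $A$ and $D$, with the
following property. For all sufficiently large $n$, there is a codebook
$\calC_n$ of $A^n$ codewords such that, simultaneously for all $\bx\in\calX^n$
and all $d\in\calD_n$:
\begin{enumerate}
\item[(a)] The rate satisfies
\begin{equation}
\label{rate}
\frac{L_d(\bx)}{n}\le R_d(D,\hP)+\left(\frac{J}{2}+2\right)\frac{\ln n}{n}
+\frac{C}{n},
\end{equation}
and if $R_d(D,\hP)=0$, then also
\begin{equation}
\label{zerorate}
\frac{L_d(\bx)}{n}\le\frac{\ln n}{n}+\frac{C}{n}.
\end{equation}
\item[(b)] The index $I_d(\bx)$ exists, so the decoded vector $\hbx$ satisfies
$d(\bx,\hbx)\le nD$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem 1]{Merhav22}, where the coefficients of $(\ln n)/n$
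in (\ref{rate}) and (\ref{zerorate}) are $J/2+2+\epsilon$ and $2+\epsilon$,
respectively, and the remainders are $o((\ln n)/n)$. The proof is a condensed
form of the union bound used in \cite{Merhav22} and \cite{Merhav23}, except that
the zero-rate case is settled by $J$ deterministic codewords.\\

\noindent
{\em Proof of Theorem \ref{thm}.}
Start a list with the $J$ constant vectors $(j,\ldots,j)$, and continue it with
independent draws from $W$. There are at most $N=K^n(n+1)^{JK}$ pairs $(\bx,d)$.
Put $\lambda=1+\ln N$, so that $\lambda\le(1+\ln K+JK)n$. For a given pair, the
probability that the first $M=\lceil\lambda/\Ps\rceil$ draws all miss
$\calS_d(\bx)$ is
\begin{equation}
(1-\Ps)^M\le e^{-\lambda}=\frac{1}{eN}.
\end{equation}
By the union bound, there is a list in which this happens for no pair. For that
list, Lemma \ref{ball} gives, for all $\bx$ and all $d\in\calD_n$,
\begin{equation}
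\label{index}
I_d(\bx)\le J+1+\frac{\lambda}{\Ps}\le c_2n^{J/2+1}\exp\{nR_d(D,\hP)\},
\end{equation}
where $c_2=J+1+(1+\ln K+JK)c_1$. The right-most side is at most
$c_2n^{J/2+1}J^n$, which is below $A^n$ for large $n$. Taking $\calC_n$ to be
the first $A^n$ entries of the list thus gives part (b). Substituting
(\ref{index}) into (\ref{length}) gives (\ref{rate}) with
$C=\ln c_2+\ln(1+\ln A)$.

If $R_d(D,\hP)=0$, then $\bE\{d(X,\hat{X})\}\le D$ for some $\hat{X}$ that is
independent of $X\sim\hP$. Some letter $j$ must then satisfy
$\bE\{d(X,j)\}\le D$, which means that $(j,\ldots,j)\in\calS_d(\bx)$. Hence
$I_d(\bx)\le J\le c_2$, and (\ref{length}) gives (\ref{zerorate}). $\Box$

\section{Beyond the Grid and a Single Distortion Level}
\label{beyond}

In \cite{Merhav22}, a distortion measure off the grid is served at the price of
a small excess distortion. Inequality (\ref{backoff}) lets us pay in rate
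instead.

\begin{corollary}
Let $D>0$. For the codebook constructed above, the conclusions of Theorem
\ref{thm} hold for every $d\in\calD$, and with $D$ replaced by any level
$D'\ge D$, provided that $C$ is increased by $(\ln J)/D$.
\end{corollary}

\noindent
{\em Proof.}
The measure $d$ at level $D'$ defines the same constraint and the same
rate-distortion function as the measure $(D/D')d\in\calD$ at level $D$. It is
therefore enough to treat the level $D$. Round the entries of $d$ up to
multiples of $1/n$, obtaining $d^+\in\calD_n$ with $d\le d^+\le d+1/n$. Then
$\calS_{d^+}(\bx)\subseteq\calS_d(\bx)$, so $I_d(\bx)$ exists and
$L_d(\bx)\le L_{d^+}(\bx)$. Moreover, by (\ref{backoff}),
\begin{equation}
nR_{d^+}(D,\hP)\le nR_d(D-1/n,\hP)\le nR_d(D,\hP)+\frac{\ln J}{D}.
\end{equation}
Applying (\ref{rate}) to $d^+$ gives the first bound. The proof of
(\ref{zerorate}) did not use the grid. $\Box$\\

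Averaging over $\bx$ shows that the expected rate exceeds the expected empirical
rate-distortion function by at most $O(\log n/n)$, uniformly over all sources
and all $d\in\calD$. The corresponding bound in \cite{MW22b} is
$O(n^{-5/8}\log n)$. There is no conflict with the $\Omega(1/\sqrt{n})$ minimax
converse of that paper, whose benchmark is the rate-distortion function of the
true source. Our constant $C$ grows as $D$ decreases to zero, and we do not
claim that the coefficient $J/2+2$ is optimal.

\begin{thebibliography}{99}

\bibitem{BR60}
R.~R.~Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,''
{\em Ann.\ Math.\ Statist.}, vol.\ 31, pp.\ 1015--1027, 1960.

\bibitem{Berger71}
T.~Berger, {\em Rate Distortion Theory: A Mathematical Basis for Data
Compression}, Prentice-Hall, 1971.

\bibitem{CGS11}
L.~H.~Y.~Chen, L.~Goldstein, and Q.-M.~Shao, {\em Normal Approximation by
Stein's Method}, Springer, 2011.

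\bibitem{CT06}
T.~M.~Cover and J.~A.~Thomas, {\em Elements of Information Theory}, 2nd ed.,
Wiley, 2006.

\bibitem{Fan26}
Y.~Fan, ``Exact redundancy under average and almost-sure distortion
constraints,'' arXiv:2611.19729, 2026.

\bibitem{GL94}
C.~Gotsman and N.~Linial, ``Spectral properties of threshold functions,''
{\em Combinatorica}, vol.\ 14, pp.\ 35--50, 1994.

\bibitem{HK95}
M.~G.~Hahn and M.~J.~Klass, ``Uniform local probability approximations:
improvements on Berry--Esseen,'' {\em Ann.\ Probab.}, vol.\ 23, pp.\ 446--463,
1995.

\bibitem{KZ02}
I.~Kontoyiannis and J.~Zhang, ``Arbitrary source models and Bayesian codebooks
in rate-distortion theory,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.\ 48,
pp.\ 2276--2290, 2002.

\bibitem{MW22a}
A.~Mahmood and A.~B.~Wagner, ``Lossy compression with universal distortion,''
arXiv:2110.07022, 2021.

\bibitem{MW22b}
A.~Mahmood and A.~B.~Wagner, ``Minimax rate-distortion,'' arXiv:2202.04481,
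2022.

\bibitem{Merhav22}
N.~Merhav, ``$D$-semifaithful codes that are universal over both memoryless
sources and distortion measures,'' arXiv:2203.03305, 2022.

\bibitem{Merhav23}
N.~Merhav, ``A universal random coding ensemble for sample-wise lossy
compression,'' arXiv:2212.12208, 2022.

\bibitem{OS90}
D.~S.~Ornstein and P.~C.~Shields, ``Universal almost sure data compression,''
{\em Ann.\ Probab.}, vol.\ 18, pp.\ 441--452, 1990.

\bibitem{Shtarkov87}
Y.~M.~Shtarkov, ``Universal sequential coding of single messages,''
{\em Probl.\ Inform.\ Transm.}, vol.\ 23, no.\ 3, pp.\ 175--186, 1987.

\bibitem{Tan26}
V.~Y.~F.~Tan, ``Third-order asymptotics for fixed-length lossy compression of
discrete memoryless sources,'' arXiv:2611.13573, 2026.

\bibitem{YZ99}
E.-h.~Yang and Z.~Zhang, ``On the redundancy of lossy source coding with
abstract alphabets,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.\ 45,
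pp.\ 1092--1110, 1999.

\bibitem{YS93}
B.~Yu and T.~P.~Speed, ``A rate of convergence result for a universal
$D$-semifaithful code,'' {\em IEEE Trans.\ Inform.\ Theory}, vol.\ 39,
pp.\ 813--820, 1993.

\end{thebibliography}
\end{document}
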